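\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\tpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\em #1. ---} }
\newcommand{\bpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\bf #1.} }
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rel}{\operatorname{rel}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Build}{\mathrm{Build}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\pagestyle{plain}

\title{$S_3$-covers of Schemes in Arbitrary Characteristic}
\author{Claude}
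\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the flat $S_3$-covers of an arbitrary scheme, allowing wild ramification at $2$ and $3$. A cover amounts to a triple cover together with a divisor in its locus of total ramification, subject to one condition which is vacuous away from $3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group. By a {\em flat $G$-cover} of a scheme $X$ we mean a finite locally free morphism $\pi:Y\to X$ with an action of $G$ on $Y$ over $X$ which, locally on $X$, becomes a $G$-torsor after inverting a nonzerodivisor. When $X$ and $Y$ are integral and Noetherian, this just says that $\pi$ is finite and flat, that $G$ acts faithfully, and that $X=Y/G$. The basic problem is to describe all covers by manageable {\em building data}. The model is Pardini's description of normal abelian covers by line bundles and branch divisors \cite{pardini}. It begins by splitting $\pi_*\Oh_Y$ according to the irreducible representations of $G$, and so it needs the order of $G$ to be invertible.

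For $G=S_3$ the problem was taken up by Easton \cite{easton}. Over an integral Noetherian scheme on which $6$ is invertible, he attached to an integral cover a line bundle, a bundle of rank two and three tensors, with eight local coefficients in all. He asked when the passages from covers to data and from data to covers are inverse to one another. Tonini \cite{thesis,tonini} obtained an equivalence over every $\Z[1/6]$-scheme. He also showed that the main component of the stack of covers is described by five quadrics in the eight coefficients. His results extend to the group scheme $\mu_3\rtimes\Z/2$ over $\Z[1/2]$, but his covers are by definition locally the regular representation, which excludes wild ramification. Normal dihedral covers of complex varieties are treated in \cite{tokunaga,cp}.

Our purpose is to remove the hypothesis that $6$ is invertible. For a wildly ramified cover the sheaf $\pi_*\Oh_Y$ does not split according to representations, and its sign eigensheaf need not even be invertible (Example \ref{examples}). What survives is the quotient of $Y$ by a transposition, which is always a flat triple cover. We recover $Y$ from this quotient, first locally and then globally. In outline, the result (Theorem \ref{maintheorem}) is the following.

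\tpoint{Main Theorem}{\em Let $X$ be any scheme. The groupoid of flat $S_3$-covers of $X$ is equivalent to the groupoid of the following data:
\begin{itemize}
\item[(i)] a locally free sheaf $\E$ of rank two on $X$;
\item[(ii)] a nondegenerate binary cubic form on $\E$, defining a triple cover $T\to X$;
\item[(iii)] a divisorial subscheme $D\subset T$, contained in the scheme of total ramification, for which a canonical map $\bigwedge^2\E\otimes\Omega_{D/X}\otimes\omega_{D/X}\to\Oh_D$ vanishes.
\end{itemize}
If $3$ is invertible on $X$, then (iii) is simply an effective Cartier divisor of $X$ on which the Hessian of the cubic form vanishes.}

\vspace{3mm}
All the conditions are written out in coordinates in Corollary \ref{matrices}. We deduce that the description by eight coefficients and five quadrics extends to characteristic $2$, while in characteristic $3$ a bundle of rank three is unavoidable. We also obtain the normal covers of a normal scheme, flat or not (Corollary \ref{nonflat}), and a presentation over $\Z$ of the stack of all limits of $S_3$-torsors (Corollary \ref{stack}).

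Two ingredients come from elsewhere. The first is the $S_3$-closure of a cubic algebra, which Bhargava and Satriano \cite{bs} showed to be locally free of rank six. Its self-duality is, in characteristic zero, the case of three points in Haiman's theorem \cite{haiman}. The second is the classical recovery of a birational extension of a Gorenstein ring from its conductor, which also underlies unprojection \cite{pr}. We prove what we need of both. The new step is to determine exactly which conductors occur.

\section{Preliminary Analysis}

Write $G=S_3$, $\sigma=(123)$ and $\tau=(23)$. Until Section \ref{global} we work over a ring $B$, and $K$ denotes a localization of $B$ at a set of nonzerodivisors, which we enlarge when necessary. This setting is preserved by localization at a prime of $B$.

A {\em lattice} in a finite projective $K$-module $V$ is a finite projective $B$-submodule $\Lambda$ with $\Lambda_K=V$. If $\Lambda'$ is a direct summand of $\Lambda$, then $\Lambda\cap\Lambda'_K=\Lambda'$. The dual of $\Lambda$ under a perfect symmetric pairing on $V$ is a lattice isomorphic to $\Lambda^\vee=\Hom_B(\Lambda,B)$, and its dual is again $\Lambda$.

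A {\em cubic algebra} is a commutative algebra which is locally free of rank three. It is {\em nondegenerate} if its discriminant is locally a nonzerodivisor. We write the characteristic polynomial of an element $v$ as $\chi_v(t)=t^3-\Tr(v)t^2+S(v)t-\cdots$. Recall that $L\mapsto L^\tau$ is an equivalence from (algebras of) $G$-torsors over $K$ to \'etale cubic $K$-algebras. For $v\in L^\tau$ put
\[
v_1=v,\qquad v_2=\sigma v,\qquad v_3=\sigma^2v.
\]
Then $gv_i=v_{g(i)}$ for $g\in G$, and $\chi_v(t)=\prod_i(t-v_i)$.

\tpoint{Lemma}\label{triple}{\em Let $\Spec A\to\Spec B$ be a flat $S_3$-cover. Then $A^G=B$, and $C=A^\tau$ is a nondegenerate cubic algebra and a direct summand of the $B$-module $A$.}

\begin{proof}
Choose $K$ so that $A_K$ is a torsor. Since $B$ is a direct summand of $A$, we have $A^G=A\cap K=B$. The operator
\[
\rho=-(1+\tau)\sigma
\]
maps $A$ into $C$ and $B$ into $B$. For $v\in C$ we have $\rho v=v-(v_1+v_2+v_3)\equiv v\pmod B$. Thus $\rho$ induces a projection of $A/B$ onto $C/B$, and both $C/B$ and $A/C$ are finite projective. Finally, $C_K$ is \'etale of rank three and $B\to K$ is injective. So $C$ has rank three and is nondegenerate.
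\end{proof}

We now start from a nondegenerate cubic algebra $C$, and shrink $\Spec B$ so that $C$ has a basis $1,x,y$. Take $K$ in which the discriminant $\delta$ of this basis is invertible, and let $L$ be the torsor with $L^\tau=C_K$. The element
\[
\Delta=\det\begin{pmatrix}1&1&1\\x_1&x_2&x_3\\y_1&y_2&y_3\end{pmatrix}\in L
\]
satisfies $\Delta^2=\delta$ and $g\Delta=\sgn(g)\Delta$. Define $\partial:L\to C_K$ and $\lambda:L\to K$ by
\[
\partial s=\frac{s-\tau s}{\Delta},\qquad \lambda(s)=\Tr(\partial s)=\frac1\Delta\sum_{g\in G}\sgn(g)\,gs.
\]
The map $\partial$ is $C_K$-linear with kernel $C_K$. For $s\in L$ and $u,v,w\in C$ we have
\begin{equation}\label{lambda}
\lambda(gs)=\sgn(g)\lambda(s),\qquad \lambda(vs)=\Tr(v\,\partial s),\qquad
\lambda(u_1v_2w_3)=\frac{u\wedge v\wedge w}{1\wedge x\wedge y}.
\end{equation}
Let $H\subset L$ be the $B$-algebra generated by all $v_i$ with $v\in C$. This is the $S_3$-closure of \cite{bs}. Put $v^\#=v^2-\Tr(v)v+S(v)=v_2v_3\in C$.

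\tpoint{Lemma}\label{closure}{\em The algebra $H$ has the following properties.
\begin{enumerate}
\item[(i)] It is a lattice in $L$ with basis $1,x_2,y_2,x_3,y_3,x_2y_3$, and $C$ is a direct summand of it. In particular $H^\tau=C$.
\item[(ii)] The pairing $(s,s')\mapsto\lambda(ss')$ is a perfect $B$-valued pairing on $H$.
\item[(iii)] The map $C\otimes_BC\to H$, $v\otimes w\mapsto v_2w_3$, is surjective, and its kernel is spanned by the elements $\rel(v)=v\otimes v+v^\#\otimes1+1\otimes v^\#-S(v)$.
\end{enumerate}}

\begin{proof}
The map in (iii) is surjective because $v_1=\Tr(v)-v_2-v_3$, and it kills $\rel(v)$ because $\Tr(v^\#)=S(v)$. Modulo $C\otimes1+1\otimes C$ we have $\rel(v)\equiv v\otimes v$. So the quotient of $C\otimes C$ by the span of $\rel(x)$, $\rel(y)$ and $\rel(x+y)$ is spanned by six elements, which map to the six elements in (i).

By (\ref{lambda}) we have $\lambda(H)\subset B$. In the Gram matrix of the six elements, the first row is $(0,0,0,0,0,1)$. In the block belonging to $x_2,y_2,x_3,y_3$, the only nonzero values are $\lambda(x_2y_3)=1$ and $\lambda(y_2x_3)=-1$. The determinant is therefore $\pm1$. Hence the six elements form a $K$-basis of $L$, and (ii) and (iii) follow. Replacing $x_2,y_2$ by $x_1,y_1$ gives another basis of $H$, so $C$ is a direct summand.
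\end{proof}

\tpoint{Definition}\label{total} The {\em ideal of total ramification} is the ideal $I_0\subset C$ generated by the elements
\[
3v-\Tr(v),\qquad 3v^2-S(v)\qquad(v\in C).
\]

By the Cayley--Hamilton theorem, $I_0$ is the smallest ideal modulo which $\chi_v(t)=(t-v)^3$ for all $v$. Its zero set therefore consists of the points of $\Spec C$ at which the geometric fiber has only one point. Let $J_0\subset H$ be the ideal generated by all $g\eta-\eta$ with $g\in G$ and $\eta\in H$.

\tpoint{Lemma}\label{fixed}{\em The inclusion $C\subset H$ induces an isomorphism $C/I_0\cong H/J_0$. Moreover $\delta\in I_0$.}

\begin{proof}
The ideal $J_0$ is generated by the elements $v_3-v_2$ and $v_1-v_2$. By Lemma \ref{closure}(iii), the quotient of $H$ by the first family is the quotient of $C$ by the images of the $\rel(v)$ under multiplication. These images are $3v^2-2\Tr(v)v+S(v)$. In this quotient $v_1-v_2$ becomes $\Tr(v)-3v$. Together these elements generate $I_0$. Finally $\Delta\in J_0$, since the columns of its matrix agree modulo $J_0$, and so $\delta\in J_0\cap C=I_0$.
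\end{proof}

\section{Local Analysis}

We keep $C$, $L$ and $H$ as above, and look for all covers $A$ with $A^\tau=C$. For a lattice $\Lambda\subset L$, let $\Lambda^\perp$ be its dual under $\lambda(ss')$, so that $H^\perp=H$. For a lattice $I\subset C_K$, let $I^*$ be its dual under the trace form.

Call a lattice $A\subset L$ {\em admissible} if it is a $G$-stable $H$-module, contains $H$, and has $C$ as a direct summand over $B$. By Lemma \ref{triple}, the covers we seek are exactly the admissible lattices which are closed under multiplication. Call an ideal $I\subset C$ {\em admissible} if it is a lattice and contains $I_0$.

\tpoint{Lemma}\label{modules}{\em The assignments $A\mapsto I=A^\perp\cap C$ and $I\mapsto A=(I+J_0)^\perp$ are inverse bijections between admissible lattices and admissible ideals. For corresponding $A$ and $I$ the sequence
\begin{equation}\label{sequence}
0\longrightarrow C\longrightarrow A\overset{\partial}{\longrightarrow}I^*\longrightarrow0
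\end{equation}
is exact. The group $G$ acts by the sign character on
\[
A/H\cong I^*/C^*\cong\Ext^1_B(C/I,B).
\]}

\begin{proof}
Let $A$ be admissible. Then $J=A^\perp$ is a $G$-stable ideal of $H$. By (\ref{lambda}), the map $\partial:J\to C^*$ is the restriction map $A^\vee\to C^\vee$, which is surjective. The case $A=H$ shows that $\partial$ maps $H$ onto $C^*$, with kernel $C$. Hence $H=J+C$, and with $I=J\cap C$ we have an exact sequence
\begin{equation}\label{dualsequence}
0\longrightarrow I\longrightarrow J\overset{\partial}{\longrightarrow}C^*\longrightarrow0.
\end{equation}
It splits, so $I$ is a lattice. Since $H/J=C/I$, the transposition $\tau$ acts trivially on $H/J$. The conjugates of $\tau$ generate $G$, so all of $G$ acts trivially, and $J\supset J_0$. By Lemma \ref{fixed}, $I\supset I_0$ and $J=I+J_0$.

Conversely, let $I$ be admissible. By Lemma \ref{fixed}, $J=I+J_0$ is a $G$-stable ideal of $H$ with $J\cap C=I$ and $J+C=H$. So (\ref{dualsequence}) is again exact, and $J$ is a lattice. Then $A=J^\perp$ is a $G$-stable $H$-module containing $H$. The dual of the split sequence (\ref{dualsequence}) is (\ref{sequence}), and so $A$ is admissible.

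Finally, for $s\in A$ and $\eta\in H$ we have
\[
\lambda\big((gs-\sgn(g)s)\,\eta\big)=\sgn(g)\,\lambda\big(s\,(g^{-1}\eta-\eta)\big)\in\lambda(AJ)\subset B.
\]
Hence $gs-\sgn(g)s\in H^\perp=H$.
\end{proof}

The ideal $J=A^\perp$ is the conductor $\{s\in L: sA\subset H\}$. To decide when $A$ is a ring, define a $B$-linear map $\kappa:C\to H^\tau=C$ by
\begin{equation}\label{kappa}
\kappa(v)=\Delta\,(v_3-v_2)=\det\begin{pmatrix}3&\Tr(v)&1\\ \Tr(x)&\Tr(xv)&x\\ \Tr(y)&\Tr(yv)&y\end{pmatrix}.
\end{equation}
The second equality is the product formula for determinants, since $v_3-v_2$ is the determinant with rows $(1,1,1)$, $(v_1,v_2,v_3)$ and $(1,0,0)$.

\tpoint{Proposition}\label{ring}{\em Let $I$ be an admissible ideal and $A$ the corresponding lattice. Then $\kappa(v)I^*\subset C$ for all $v\in C$, and the rule $\mathrm dv\otimes\alpha\mapsto\kappa(v)\alpha$ defines a $C/I$-linear map
\[
{\bf A}(I):\ \Omega_{(C/I)/B}\otimes_{C/I}(I^*/C^*)\longrightarrow C/I.
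\]
The lattice $A$ is a subring of $L$ if and only if ${\bf A}(I)=0$.}

\begin{proof}
Let $J=A^\perp$. For $s,s'\in A$ consider
\[
\beta=\beta_{s,s'}:J\to K/B,\qquad j\mapsto\lambda(ss'j).
\]
Then $ss'\in A$ if and only if $\beta=0$. Since $HA=A$, the map $\beta$ depends only on the classes of $s$ and $s'$ in $A/H$. It kills $J^2$, because $AJ\subset H$ and $\lambda(H)\subset B$. As $G$ acts on $A/H$ by the sign character, (\ref{lambda}) gives
\begin{equation}\label{equiv}
\beta(gj)=\sgn(g)\,\beta_{g^{-1}s,\,g^{-1}s'}(j)=\sgn(g)\,\beta(j).
\end{equation}

We first show that $\beta(I)=0$. We may assume that $B$ is local, so that $2$ or $3$ is a unit. Taking $g=\tau$ in (\ref{equiv}) gives $2\beta(I)=0$, which settles the first case. Suppose that $3$ is a unit. Then $C=B+I$, because $3v-\Tr(v)\in I$. The kernel $I\cap B$ of the surjection $I\to C/B$ is free of rank one, say $I\cap B=hB$. Thus $A/H\cong\Ext^1_B(B/hB,B)$ is a cyclic $B$-module, and we may assume that $s=s'$. Now $s+\tau s\in A^\tau=C$, so $\partial(s^2)=(s+\tau s)\,\partial s\in I^*$. For $i\in I$ it follows that $\lambda(s^2i)=\Tr(i\,\partial(s^2))\in B$, as required.

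Next let $j=v_3-v_2$ with $v\in C$. Since $j+\sigma j+\sigma^2j=0$, equation (\ref{equiv}) gives $3\beta(j)=0$. Since $\tau j=-j$, we have
\[
2\,\partial(ss'j)=2\big(ss'+\tau(ss')\big)\frac j\Delta
=(s+\tau s)(s'+\tau s')\,\partial v_3+\kappa(v)\,\partial s\,\partial s'.
\]
The first term on the right lies in $C\cdot C^*$, so its trace lies in $B$. Using $\beta(j)=-2\beta(j)$, we obtain
\begin{equation}\label{obstruction}
\beta_{s,s'}(v_3-v_2)=-\Tr\big(\kappa(v)\,\partial s\,\partial s'\big)\quad\text{in }K/B.
\end{equation}

The ideal $J$ is generated by $I$ and the conjugates of the elements $v_3-v_2$, and $\beta_{s,s'}(\eta j)=\beta_{\eta s,s'}(j)$ for $\eta\in H$. So $A$ is a ring if and only if (\ref{obstruction}) vanishes for all $s$, $s'$ and $v$. As $\partial A=I^*$, this says that $\kappa(v)I^*\subset I$ for all $v$.

It remains to see that ${\bf A}(I)$ is well defined. Taking $s'\in H$ in (\ref{obstruction}) gives $\kappa(v)I^*\subset C$, and taking $s\in H$ gives $\kappa(v)C^*\subset I$. Thus $\kappa$ induces a $B$-linear map $C\to\Hom_C(I^*/C^*,C/I)$. It kills $I$, because $\beta(v_2)=\beta(v_3)=\beta(v)=0$ for $v\in I$. It is a derivation by (\ref{obstruction}) and the congruence
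\[
(vw)_3-(vw)_2\equiv v_1(w_3-w_2)+w_1(v_3-v_2)\pmod{J^2}.\qedhere
\]
\end{proof}

We now put this in coordinates. There is a unique way to add constants to $x$ and $y$ so that $xy\in B$, and we then call the basis {\em normalized}. Associativity is equivalent to the multiplication having the Delone--Faddeev form
\begin{equation}\label{table}
x^2=-ac-bx+ay,\qquad xy=-ad,\qquad y^2=-bd-dx+cy,
\end{equation}
with arbitrary $a,b,c,d\in B$. These are the coefficients of the binary cubic form $v\mapsto v\wedge v^2$ on $C/B$, and $\delta$ is its discriminant. Let $\mu_x,\mu_y$ be the matrices of multiplication by $x$ and $y$ in the basis $1,x,y$, and set
\[
W=\begin{pmatrix}b&-c&ac&-bd\\3&0&b&0\\0&3&0&c\end{pmatrix},\qquad
N_x=\begin{pmatrix}ac^2-b^2c+2abd&3ad-bc&b^2-ac\\3ad-bc&-c&b\\b^2-ac&b&-3a\end{pmatrix},
\]
\[
N_y=\begin{pmatrix}b^2d-bc^2+2acd&bd-c^2&bc-3ad\\bd-c^2&-3d&c\\bc-3ad&c&-b\end{pmatrix}.
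\]

\tpoint{Corollary}\label{matrices}{\em Let $M$ be a $3\times3$ matrix over $B$ whose determinant is a nonzerodivisor, and let $I\subset C$ be the span of its columns. Then $I$ is the ideal of a flat $S_3$-cover if and only if the matrices
\begin{equation}\label{five}
M^{-1}\mu_xM,\quad M^{-1}\mu_yM,\quad M^{-1}W,\quad M^{-1}N_x(M^{-1})^{t},\quad M^{-1}N_y(M^{-1})^{t}
\end{equation}
have entries in $B$.}

\begin{proof}
The first two conditions say that $I$ is an ideal. The polarization of $3v^2-S(v)$ is $6vw-\Tr(v)\Tr(w)+\Tr(vw)$, which vanishes modulo the elements $3u-\Tr(u)$. So it suffices to take $v=x,y$ in Definition \ref{total}. From (\ref{table}) we have $\Tr(x)=-b$, $\Tr(y)=c$, $S(x)=ac$ and $S(y)=bd$. Hence
\begin{equation}\label{generators}
I_0=(3x+b,\ 3y-c,\ bx+ac,\ cy-bd),
\end{equation}
and the third condition says that $I\supset I_0$.

By (\ref{lambda}), the basis of $C^*$ dual to $1,x,y$ is $\partial(x_2y_3),\partial y_2,\partial x_3$. In this basis, the rows of the matrix of the form $\Tr(\kappa(v)\alpha\alpha')$ are the coordinates of
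\[
(v_3-v_2)(x_2y_3-x_3y_2),\qquad (v_3-v_2)(y_2-y_3),\qquad (v_3-v_2)(x_3-x_2).
\]
These are computed from (\ref{table}) by means of the identities
\begin{align*}
(v_2-v_3)(w_2-w_3)&=2\big(\Tr(vw)-vw\big)-\big(\Tr(v)-v\big)\big(\Tr(w)-w\big),\\
x_2y_3-x_3y_2&=(x+b)(y_2-y_3).
\end{align*}
The result is $N_x$ for $v=x$ and $N_y$ for $v=y$. The rows of $M^{-1}$ give a basis of $I^*$, so the last two conditions say that ${\bf A}(I)=0$.
\end{proof}

When $3$ is a unit it is more convenient to choose $x,y$ of trace zero, as in Miranda's work \cite{miranda}. The associative multiplications are then those of the form
\begin{equation}\label{tracezero}
x^2=2P-a_1x+a_0y,\qquad xy=Q-a_2x+a_1y,\qquad y^2=2R-a_3x+a_2y,
\end{equation}
where $P=a_1^2-a_0a_2$, $Q=a_1a_2-a_0a_3$ and $R=a_2^2-a_1a_3$. The cubic form has coefficients $a_0,3a_1,3a_2,a_3$. We call the quadratic form with coefficients $P,Q,R$ its {\em Hessian}. One has $\delta=-27(Q^2-4PR)$.

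\tpoint{Corollary}\label{quadrics}{\em Suppose that $3$ is a unit in $B$. The flat $S_3$-covers with $A^\tau=C$ correspond to the invertible ideals $\mathfrak h\subset B$ containing $P$, $Q$ and $R$. Locally on $\Spec B$, the flat $S_3$-covers are therefore given by the solutions of
\begin{equation}\label{eqs}
\begin{gathered}
hp=a_1^2-a_0a_2,\qquad hq=a_1a_2-a_0a_3,\qquad hr=a_2^2-a_1a_3,\\
a_2p-a_1q+a_0r=0,\qquad a_3p-a_2q+a_1r=0
\end{gathered}
\end{equation}
for which $h(q^2-4pr)$ is a nonzerodivisor. The algebra $A$ has basis $1,x_1,y_1,x_2,y_2,z$, where $z=(x_2y_3-x_1y_1)/h$ satisfies
\begin{gather*}
\sigma z=z,\qquad \tau z=-z-3q,\qquad z^2=-3qz-3(q^2-pr),\\
zx_1=q(x_3-x_1)+p(y_2-y_3),\qquad zy_1=q(y_2-y_1)-r(x_2-x_3).
\end{gather*}}

\begin{proof}
We have $S(x)=-3P$ and $S(y)=-3R$, so $I_0=(P,Q,R)\oplus Bx\oplus By$. The admissible ideals are thus the $I=\mathfrak h\oplus Bx\oplus By$ with $\mathfrak h$ as stated. Since $C/I=B/\mathfrak h$ has no relative differentials, ${\bf A}(I)=0$. If $\mathfrak h=(h)$, the first three equations in (\ref{eqs}) define $p,q,r$. The other two follow on dividing the identities $a_2P-a_1Q+a_0R=a_3P-a_2Q+a_1R=0$ by $h$. Nondegeneracy is read off from $\delta=-27h^2(q^2-4pr)$.

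Put $\xi=x_2y_3-x_1y_1$. After clearing $h$, the five formulas for $z$ become polynomial identities in $x_2,x_3,y_2,y_3$, by means of the substitutions $x_1=-x_2-x_3$, $y_1=-y_2-y_3$ and
\[
3P=x_2^2+x_2x_3+x_3^2,\qquad 3Q=x_1y_1+x_2y_2+x_3y_3,\qquad 3R=y_2^2+y_2y_3+y_3^2.
\]
Now $H$ has basis $1,x_1,y_1,x_2,y_2,\xi$, and replacing $1$ by $h$ gives a basis of $J$. We have $\lambda(\xi)=1$ and $\lambda(\xi^2)=-3Q$. As $\sigma\xi=\xi$, the values $\lambda(\xi x_i)$ are equal and sum to zero, so they vanish. The same holds for $\lambda(\xi y_i)$. Hence $z\in J^\perp=A$. Since $H=B+J$, the map $\lambda$ embeds $A/H$ in $h^{-1}B/B$. As $\lambda(z)=h^{-1}$, we conclude that $A=H+Bz$.
\end{proof}

\bpoint{Remark} When $2$ is also a unit, the coefficients $(p,q,r)$, $(a_0,\dots,a_3)$ and $h$ are, up to constant factors, those of Easton's three tensors, and we recover the description in \cite{easton,tonini}. The first three equations of (\ref{eqs}) occur in the proof of \cite[Prop.~3.3]{easton}. The statement there retains only one linear combination of them, which is a weaker condition, as the case $p=q=r=0$ shows.

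\vspace{3mm}
At the prime $3$ the map ${\bf A}$ is a real constraint. For maximal orders it can be computed completely.

\tpoint{Corollary}\label{dvr}{\em Let $B$ be a discrete valuation ring, with arbitrary residue field, and suppose that $C$ is normal. If the geometric closed fiber of $C$ has more than one point, then $H$ is the only cover with $A^\tau=C$. Otherwise $C$ is a discrete valuation ring; let $\mathfrak m$ be its maximal ideal and $\mathfrak m^m$ its different. The covers then correspond to the ideals $I=\mathfrak m^n$ with $0\le2n\le m$.}

\begin{proof}
In the first case $I_0=C$. In the second case $C=B[x]$, where either $x$ is a uniformizer and the ramification index is $e=3$, or $e=1$ and $x$ generates a purely inseparable residue extension. Write $\chi_x=t^3+bt^2+ct+d$. With $y=x^2+bx+c$ we obtain (\ref{table}) with $a=1$. Put $\theta=3x+b$. Then
\[
3y-c=x\theta+2(bx+c),\qquad cy-bd=y(bx+c),\qquad \chi_x'(x)=x\theta+(bx+c),
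\]
so (\ref{generators}) gives $I_0=(\theta,\chi_x'(x))$. Let $\nu$ be the valuation of $C$, so that $m=\nu(\chi_x'(x))$.

If $3$ is a unit, then $\chi_x$ is Eisenstein, $\nu(\theta)=1$ and $m=2$. The claim follows, as ${\bf A}$ vanishes automatically.

Now let the residue characteristic be $3$. If $e=3$, then
\[
\nu(\theta)=\min\{\nu(3)+1,\nu(b)\}\ge3,\qquad m=\min\{\nu(3)+2,\nu(b)+1,\nu(c)\}\le\nu(\theta)+1.
\]
If $e=1$, then $1,x,x^2$ are independent over the residue field of $B$, and
\[
1\le m=\min\{\nu(3),\nu(b),\nu(c)\}\le\nu(\theta).
\]
In both cases $2\nu(\theta)>m$. Since $\Delta$ is a Vandermonde determinant,
\[
\kappa(x)=\chi_x'(x)\,(x_3-x_2)^2=\chi_x'(x)\big(\theta^2-4\chi_x'(x)\big),
\]
which has valuation $2m$. The differentials are generated by $\mathrm dx$, and $(\mathfrak m^n)^*=\mathfrak m^{-n-m}$. So an admissible ideal $\mathfrak m^n$ has ${\bf A}=0$ exactly when $2n\le m$. Finally, $2n\le m$ implies $n\le\min\{m,\nu(\theta)\}$, so such an ideal is admissible.
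\end{proof}

\section{Global Analysis}\label{global}

Let $X$ be any scheme. We use the following theorem of Deligne \cite[Thm.~2.1]{wood}. The groupoid of finite locally free morphisms $T\to X$ of degree three is equivalent to the groupoid of pairs $(\E,f)$, with $\E$ locally free of rank two and $f$ a section of $S^3(\E^\vee)\otimes\bigwedge^2\E$. If $\C$ is the direct image of $\Oh_T$, then $\E=\C/\Oh_X$, and the equivalence is given locally by (\ref{table}). We call $f$ nondegenerate if $\C$ is.

\tpoint{Definition} Let $f$ be nondegenerate. The {\em scheme of total ramification} $Z\subset T$ is defined by the ideals $I_0$. A closed subscheme $D\subset T$ is {\em divisorial} if its ideal $\I\subset\C$ is locally free of rank three over $\Oh_X$. We then put $\omega_{D/X}=\mathcal Ext^1_X(\Oh_D,\Oh_X)$, and we write $\operatorname{div}(D)$ for the Cartier divisor on $X$ defined by $\det\I\to\det\C$. Let $\Build(X)$ be the groupoid of triples $(\E,f,D)$ with $f$ nondegenerate and $D$ a divisorial subscheme of $T$ contained in $Z$.

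\vspace{3mm}
Effective Cartier divisors of $T$, including the empty one, are divisorial. When $X$ is regular, the Auslander--Buchsbaum formula shows that divisorial means Cohen--Macaulay of pure codimension one.

Since $\delta\in I_0$, the ideal of a divisorial $D\subset Z$ is locally admissible. The determinant (\ref{kappa}) depends on the basis only through $x\wedge y\in\bigwedge^2\E$, and it does so linearly. The maps of Proposition \ref{ring} therefore glue to a canonical morphism
\[
{\bf A}(D):\ \textstyle\bigwedge^2\E\otimes_{\Oh_X}\Omega_{D/X}\otimes_{\Oh_D}\omega_{D/X}\longrightarrow\Oh_D.
\]
Let $\ker{\bf A}\subset\Build(X)$ be the full subgroupoid on which it vanishes. We write $\Br$ for the branch divisor of a cover, that is, the divisor of its discriminant.

\tpoint{Main Theorem}\label{maintheorem}{\em Let $X$ be any scheme, and let $S_3\mathrm{Cov}(X)$ be the groupoid of its flat $S_3$-covers. There are mutually inverse equivalences
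\[
{\bf F}:S_3\mathrm{Cov}(X)\to\ker{\bf A},\qquad {\bf B}:\ker{\bf A}\to S_3\mathrm{Cov}(X).
\]
If $\pi:Y\to X$ corresponds to $(\E,f,D)$, then:
\begin{itemize}
\item[(i)] $T=Y/\langle\tau\rangle$, and there is an exact sequence
\[
0\longrightarrow\C\longrightarrow\pi_*\Oh_Y\longrightarrow\I^\vee\otimes\textstyle\bigwedge^2\E\longrightarrow0;
\]
\item[(ii)] $\Br(Y/X)=3\Br(T/X)-2\operatorname{div}(D)$;
\item[(iii)] the pullback of $Y$ along a morphism $X'\to X$ is a flat $S_3$-cover if and only if the pullback of $f$ is nondegenerate, and in that case its data $\E$, $f$ and $\I\to\C$ are the pullbacks of those of $Y$.
\end{itemize}
If $3$ is invertible on $X$, then $\ker{\bf A}=\Build(X)$, and giving $D$ is the same as giving an effective Cartier divisor of $X$ on which the Hessian of $f$ vanishes.}

\begin{proof}
A change of the basis $1,x,y$ multiplies $\lambda$ by a unit of $B$, so it does not affect the operation $\Lambda\mapsto\Lambda^\perp$. The constructions of Lemma \ref{modules} are thus independent of choices. They commute with localization and with isomorphisms, and so they glue.

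Given $Y$, let $T=Y/\langle\tau\rangle$, which is a nondegenerate triple cover by Lemma \ref{triple}. Locally, $A_K$ is canonically the torsor attached to $C_K$, and $A$ is an admissible lattice in it. Define $D$ by the ideals $A^\perp\cap C$. By Lemma \ref{modules} and Proposition \ref{ring}, this gives an object ${\bf F}(Y)$ of $\ker{\bf A}$. Given an object of $\ker{\bf A}$, the lattices $(I+J_0)^\perp$ are $G$-stable algebras by Proposition \ref{ring}, and their spectra glue to a cover. This defines ${\bf B}$. The two functors are inverse by Lemma \ref{modules}. The last assertion of the theorem is Corollary \ref{quadrics}.

Part (i) is (\ref{sequence}), since $s\mapsto\partial s\otimes(x\wedge y)$ is independent of the basis.

For (ii), the trace form of $H$ is $\lambda(\Delta ss')$. By Lemma \ref{closure}(ii), its discriminant is a unit times the norm of $\Delta$, hence a unit times $\delta^3$ (compare \cite{bs}). By (\ref{sequence}), the inclusions $H\subset A$ and $I\subset C$ have the same determinant up to a unit. This gives (ii).

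For (iii), let $B\to B'$ be a ring homomorphism and $A'=A\otimes_BB'$. Since $\delta\in I$, the algebra $A[1/\delta]=H[1/\delta]$ is a torsor. So $A'$ is a cover if $\delta$ is a nonzerodivisor in $B'$. Conversely, suppose that $A'$ is a cover. The projection $\rho$ of Lemma \ref{triple} commutes with base change, so $(A')^\tau=C\otimes_BB'$, and this algebra is nondegenerate. By Lemma \ref{closure} and (\ref{lambda}), the formation of $H$ and of $\lambda:H\to B$ also commutes with this base change. The same is then true of $I\to C$, which is the map $(A/C)^\vee\to(H/C)^\vee\cong C$.
\end{proof}

Over a normal base we can also drop flatness. Call a finite morphism to $X$ {\em reflexive} if the direct image of the structure sheaf is a reflexive $\Oh_X$-module. The normalization of a normal Noetherian integral scheme in a finite \'etale algebra over its function field is reflexive.

\tpoint{Corollary}\label{nonflat}{\em Let $X$ be normal, Noetherian and integral.
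\begin{itemize}
\item[(i)] The reflexive $Y\to X$ with an $S_3$-action that is generically a torsor correspond to pairs $(T,\I)$. Here $T\to X$ is reflexive and generically \'etale of degree three, and $\I\subset\C$ is an ideal, reflexive of rank three over $X$, which is admissible with ${\bf A}=0$ at each point of codimension one. The cover is flat if and only if $\C$ and $\I$ are locally free over $X$.
\item[(ii)] Suppose that $T$ is normal, and let $\mathfrak R$ be the part of its different divisor supported on totally ramified prime divisors. Then the covers in (i) with quotient $T$ correspond to the Weil divisors $D$ with $0\le2D\le\mathfrak R$. The normal one has $D=\lfloor\mathfrak R/2\rfloor$.
\end{itemize}}

\begin{proof}
A reflexive sheaf on $X$ is locally free on an open set whose complement has codimension at least two, and it is the direct image of its restriction to any such set. Where $\C$ and $\I$ are locally free, the conditions on $\I$ ask that the entries of (\ref{five}) be regular, and this can be tested in codimension one. So (i) follows from Theorem \ref{maintheorem}. Part (ii) follows from (i) and Corollary \ref{dvr}, because the normalization is the largest of the algebras $A$, and $A$ grows with $D$.
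\end{proof}

Finally we allow degenerate covers, such as the fibers over branch points. The stack over $\Z$ of finite locally free schemes of degree six with an $S_3$-action is the quotient of an affine scheme of finite type by $\GL_6$. Let $\mathcal Z$ be the closure of the open substack of torsors, with its reduced structure. Every flat $S_3$-cover is a point of $\mathcal Z$, since $B\to K$ is injective. Over $\Z[1/6]$ this stack is Tonini's main component.

Let $a,b,c,d$ and the entries of a $3\times3$ matrix $M$ be thirteen independent variables. Let $U$ be the ring of rational functions generated over $\Z$ by these variables and the entries of the matrices (\ref{five}). Let $U'$ be the quotient of $\Z[1/3][a_0,\dots,a_3,h,p,q,r]$ by the five equations (\ref{eqs}).

\tpoint{Corollary}\label{stack}{\em There are isomorphisms
\[
\mathcal Z\cong[\Spec U/(\GL_2\times\GL_3)],\qquad
\mathcal Z_{\Z[1/3]}\cong[\Spec U'/(\GL_2\times\mathbb G_m)].
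\]}

\begin{proof}
A scheme smooth over $\mathcal Z$ is reduced and locally Noetherian, and the locus of torsors is dense in it. So it carries a flat $S_3$-cover. By Theorem \ref{maintheorem}(iii), the data $\E$, $f$ and $\I\to\C$ descend to $\mathcal Z$. Let $\mathcal P\to\mathcal Z$ be the $(\GL_2\times\GL_3)$-torsor of bases of $\E$ and $\I$.

A basis of $\E$ lifts uniquely to a normalized basis of $\C$, so $a,b,c,d$ and $M$ are defined on $\mathcal P$. By Corollary \ref{matrices} they give a morphism $\phi:\mathcal P\to\Spec U$. The same corollary, applied over the domain $U$, gives a cover with bases, and hence a morphism $\psi:\Spec U\to\mathcal P$. By Theorem \ref{maintheorem}(iii), $\phi\psi$ is the identity. On a scheme smooth over $\mathcal P$, the tautological cover and the cover pulled back from $U$ have the same $a,b,c,d$ and $M$. They are therefore isomorphic by a unique isomorphism respecting the bases. By descent $\psi\phi\cong\mathrm{id}$, which gives the first isomorphism.

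Over $\Z[1/3]$ we argue in the same way with bases of $\E$ and $\mathfrak h$, using Corollary \ref{quadrics}. The role of $U$ is played by $\Z[1/3][a_0,\dots,a_3,h,P/h,Q/h,R/h]$, which is the image of $U'$ in $U'[1/h]$. It remains to show that $h$ is a nonzerodivisor in $U'$. The equations (\ref{eqs}) are the $4\times4$ Pfaffians of
\[
\begin{pmatrix}0&-h&a_0&a_1&a_2\\h&0&a_1&a_2&a_3\\-a_0&-a_1&0&p&q\\-a_1&-a_2&-p&0&r\\-a_2&-a_3&-q&-r&0\end{pmatrix}.
\]
Where $h\ne0$ their zero locus has codimension three. Over a field, the part where $h=0$ lies over the two-dimensional cone $P=Q=R=0$. Its fibers have dimension two, except for one of dimension three over the vertex. So this part has codimension four. By Buchsbaum and Eisenbud \cite{be}, if the $4\times4$ Pfaffians of an alternating $5\times5$ matrix over a regular ring generate an ideal of codimension three, then that ideal is perfect, and all its associated primes have codimension three. Hence none of them contains $h$.
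\end{proof}

\bpoint{Example}\label{examples} Let $k$ be a field of characteristic $3$.

(a) Let $S_3$ act on $A=k[s,t,x]$ by $\sigma x=x+st$ and $\tau t=-t$, each generator fixing the other variables. Then $B=k[s,u,w]$ with $u=t^2$ and $w=x^3-s^2ux$, and $C=k[s,u,x]$. Here $Z=\mathfrak R=\{s^2u=0\}$ and $D=\{s=0\}$. Thus $D$ is purely inseparable of degree three over its image in $X$. The divisor $\{u=0\}$ also lies in $Z$, but by Corollary \ref{dvr} it has ${\bf A}\ne0$. So the condition ${\bf A}=0$ cannot be omitted.

(b) With the same notation, $A'=B+sA$ is another integral flat cover. Its fiber at the origin is $k\oplus\mathfrak n$, where $\mathfrak n$ has basis $sx,sx^2,st,stx,stx^2$. Since $s^2A\subset sA'$, we have $\mathfrak n^2=0$ and $\sigma$ acts trivially. The eigenspaces of $\tau$ on $\mathfrak n$ have dimensions two and three. So this point of $\mathcal Z$ has automorphism group $\GL_2\times\GL_3$. Consequently the group in the first presentation of Corollary \ref{stack} cannot be made smaller. In particular, in characteristic $3$ the stack $\mathcal Z$ has no description by tensors on a line bundle and a bundle of rank two.

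(c) Let $B=k[a,b,c,d,e]/(c^2-be)$, define $C$ by (\ref{table}), and take $A=H$. The cubic form is generic, so this cover is integral. For $\gamma\in K$ we have $\gamma\Delta\in H$ if and only if $\gamma\,\lambda(\Delta H)\subset B$. As $2$ is a unit, $\lambda(\Delta H)=\Tr(C)=(b,c)$. The sign eigensheaf of $A$ is therefore dual to the ideal of a ruling of a quadric cone, and it is not invertible.

\bpoint{Closing remarks} Theorem \ref{maintheorem} places no restriction on the base or on the ramification. Two questions about degenerate covers remain open. First, we have described $U$ by generators inside a field of rational functions. We have not found a list of its relations, and we do not know whether it is normal or Cohen--Macaulay above the prime $3$. Second, we have not considered algebras with an $S_3$-action that are not limits of torsors, such as those in the second component found in \cite{tonini}.

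\begin{thebibliography}{12}

\bibitem{bs}
M.~Bhargava and M.~Satriano.
\newblock On a notion of ``Galois closure'' for extensions of rings.
\newblock {\em J. Eur. Math. Soc.}, 16:1881--1913, 2014.

\bibitem{be}
D.~Buchsbaum and D.~Eisenbud.
\newblock Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3.
\newblock {\em Amer. J. Math.}, 99:447--485, 1977.

\bibitem{cp}
F.~Catanese and F.~Perroni.
\newblock Dihedral Galois covers of algebraic varieties and the simple cases.
\newblock {\em J. Geom. Phys.}, 118:67--93, 2017.

\bibitem{easton}
R.~W. Easton.
\newblock $S_3$-covers of schemes.
\newblock arXiv:0804.4658, version of April 2008.

\bibitem{haiman}
M.~Haiman.
\newblock Hilbert schemes, polygraphs and the Macdonald positivity conjecture.
\newblock {\em J. Amer. Math. Soc.}, 14:941--1006, 2001.

\bibitem{miranda}
R.~Miranda.
\newblock Triple covers in algebraic geometry.
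\newblock {\em Amer. J. Math.}, 107:1123--1158, 1985.

\bibitem{pr}
S.~Papadakis and M.~Reid.
\newblock Kustin--Miller unprojection without complexes.
\newblock {\em J. Algebraic Geom.}, 13:563--577, 2004.

\bibitem{pardini}
R.~Pardini.
\newblock Abelian covers of algebraic varieties.
\newblock {\em J. Reine Angew. Math.}, 417:191--213, 1991.

\bibitem{tokunaga}
H.~Tokunaga.
\newblock On dihedral Galois coverings.
\newblock {\em Canad. J. Math.}, 46:1299--1317, 1994.

\bibitem{thesis}
F.~Tonini.
\newblock Stacks of ramified Galois covers.
\newblock Thesis, Scuola Normale Superiore, 2013. arXiv:1307.1116.

\bibitem{tonini}
F.~Tonini.
\newblock Stack of $S_3$-covers.
\newblock arXiv:2104.08387, 2021.

\bibitem{wood}
M.~M. Wood.
\newblock Parametrizing quartic algebras over an arbitrary base.
\newblock {\em Algebra Number Theory}, 5:1069--1094, 2011.

\end{thebibliography}

\end{document}
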